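\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\title[Integral structures and the nilpotent filtration]{Integral structures and the layers of the nilpotent filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newcommand{\f}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\nil}{\mathscr{N}il}
\newcommand{\nlp}{\mathrm{nil}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
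\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ce}{\mathrm{cr}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\rT}{\overline{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\begin{abstract}
The first two non-trivial layers of the nilpotent filtration of the mod $p$ cohomology of a space are compared, at every prime and with no finite type hypothesis. If the first layer is polynomial, each of its non-constant composition factors occurs in the second with at least the same multiplicity. For $n\geq 2$ and finitely cogenerated layers, a necessary and sufficient condition is given for a module in $\nil_n$ to be the cohomology of a space modulo $\nil_{n+2}$.

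In top polynomial degree, the comparison is extended to the higher layers and to all Steenrod operations. Examples show that the bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

The realization problem asks which unstable modules over the mod $p$ Steenrod algebra $\A$ arise as the reduced cohomology $H^*(X)$ of a space. Following Kuhn \cite{K95}, it can be studied one layer at a time. An unstable module $M$ has a nilpotent filtration $\nlp_sM$, with quotients $\Sigma^s\rho_sM$, where $\rho_sM$ is reduced. Up to nilpotents, $\rho_sM$ is described by a functor $L_sM$ on vector spaces over $\F=\F_p$, called here the $s$th \emph{layer}. Write $L_s$ for $L_sH^*(X)$.

Gaudens and Schwartz \cite{GS} proved that the polynomial degrees $\deg L_s$ are unbounded unless all the layers are constant; this was strengthened in \cite{CGPS}. These are statements about the filtration as a whole. Concerning its beginning, Gaudens \cite{G} showed, for $p=2$, that the first non-constant layer is not polynomial if the Bockstein vanishes in high degrees.

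The closest result to those below is due to Powell \cite[Theorems 9.9 and 9.16]{P}. If $H^*(X)\in\nil_n$, so that the layers below $L_n$ vanish, there is a natural morphism
\[
\delta_n:L_n\rightarrow L_{n+1}.
\]
Suppose that $p=2$, that $X$ is $n$-connected with cohomology of finite type, and that $L_n$ is a finite functor of degree $d>0$. Powell proves that $\ker\delta_n$ has degree less than $d$. For $n=1$, he also refines the inequality $\deg L_2\geq 2d$ of \cite{CGPS}. An adaptation to odd primes is sketched in \cite[Section 10]{P}.

The bound on $\ker\delta_n$ only controls the composition factors of degree $d$. It is also only a necessary condition, and it concerns only two layers. This paper addresses these three points in turn.

Write $\ce_kF$ for the $k$th cross-effect of $F$ evaluated on $(\F,\ldots,\F)$, and $[F:S]$ for the multiplicity of a simple functor $S$ in $F$. Write $F=F(0)\oplus\overline F$, and say that $F$ is \emph{small} if it is polynomial or if
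\[
\dim\overline F(\F^v)<\frac{p^v-1}{p-1}\quad\text{for infinitely many } v .
\]

\begin{THM}\label{THM:compare}
Let $p$ be any prime, $n\geq1$, and $X$ a space with $H^*(X)\in\nil_n$.
\begin{enumerate}
\item For all $k\geq1$, $\dim\ce_k(\ker\delta_n)\leq\dim\ce_{k+p-1}L_n$. In particular, if $\deg L_n=d$, then $\deg\ker\delta_n\leq\max\{0,d-p+1\}$.
\item If $L_n$ is small, then $[L_{n+1}:S]\geq[L_n:S]$ for every non-constant simple functor $S$.
\item If $n=1$ and $\deg L_1=d$ with $0<d<\infty$, there is a non-zero morphism $\id^{\otimes kd}\rightarrow L_2$ for some $2\leq k\leq p$. Hence $\deg L_2\geq2d$.
\end{enumerate}
\end{THM}

The two degree bounds are attained, and so is the equality in (2). The growth condition cannot be relaxed to a weak inequality, as $\Sigma^nB\mathfrak S_p$ shows. For $p=2$, statement (3) is the result of \cite{CGPS,P} with the finiteness hypotheses removed.

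The reason for these restrictions is that $L_n$ is the $p$-torsion of a functor with values in abelian groups. For $M\in\nil_n$, an \emph{integral structure} is a functor $A$ with values in $p$-primary torsion groups, together with an identification $A[p]=L_nM$ and an embedding $A/p\hookrightarrow L_{n+1}M$, such that $A[p]\rightarrow A/p\hookrightarrow L_{n+1}M$ is $\delta_n$. The functor $A$ has a canonical class $\varepsilon(A)\in\Ext^2(A/p,A[p])$. The layer $L_{n+1}M$ is a subfunctor of $M^{[n+1]}:V\mapsto(T_VM)^{n+1}$, where $T_V$ is Lannes' functor. These data give a complete criterion.

\begin{THM}\label{THM:realize}
Let $n\geq2$ and $M\in\nil_n$, with $L_nM$ and $L_{n+1}M$ finitely cogenerated. The following are equivalent:
\begin{enumerate}
\item $M$ is isomorphic in $\U/\nil_{n+2}$ to the reduced cohomology of a space;
\item $M$ has an integral structure $A$ such that $\varepsilon(A)$ is the restriction of a class in $\Ext^2(M^{[n+1]},L_nM)$.
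\end{enumerate}
The space can then be taken to be $(n-1)$-connected, with cohomology of finite type.
\end{THM}

The criterion excludes modules that the earlier obstruction does not detect. For example, $\delta_n$ is never the iterated Frobenius $\id\hookrightarrow\Sym^{p^h}$ with $p^h>2$, although this morphism is injective.

\begin{rem}
The implication $(1)\Rightarrow(2)$ holds for all $n\geq1$, with no finiteness hypothesis. The converse is proved only under the stated hypotheses, which cover all finitely generated $M\in\nil_n$ with $n\geq 2$. For $n=1$ the converse is false, by Theorem \ref{THM:compare}(3), and no complete criterion is claimed in that case.
\end{rem}

The morphism $\delta_n$ is the Bockstein of $T_VM$. This suggests that the higher layers should be compared by using the rest of the Steenrod algebra. Let $\rT$ be the reduced Lannes functor, and let $\mathscr J_{d,r}\subset\A$ be the annihilator of the fundamental class of $K(\F,r)^{\wedge d}$. For $p=2$, $\mathscr J_{d,r}$ is spanned by the admissible monomials of excess greater than $dr$.

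\begin{THM}\label{THM:higher}
Let $X$ be any space and $d\geq1$.
\begin{enumerate}
\item If $\deg L_s\leq d$ for all $s<q$, then $\rT{}^dH^*(X)$ is a free $\A$-module through degree $q$. For $p=2$, it follows that $[L_{s+1}:S]\geq[L_s:S]$ for all $s<q$ and all simple functors $S$ of degree $d$.
\item Let $r,m\geq1$. Suppose that $\deg L_s<d$ for $s<n$ and that $\deg L_{n+i}\leq d+i/r$ for $0\leq i<m$. Then the kernel of the action
\[
\A^m\otimes\ce_dL_n\rightarrow\big(\rT{}^dH^*(X)\big)^{n+m}
\]
is contained in $\mathscr J^m_{d,r}\otimes\ce_dL_n$.
\end{enumerate}
\end{THM}

Thus, for $p=2$, the degrees of the layers of a space are non-decreasing from the first non-constant layer until they become infinite. The case $m=1$ of (2) contains Powell's bound on $\ker\delta_n$. The ideal $\mathscr J_{d,r}$ is optimal, and the multiplicity inequality in (1) can fail for simple functors of degree less than $d$.

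The proofs use mapping spaces rather than the Arone--Goodwillie tower. Finiteness hypotheses are removed by Morel's profinite methods \cite{Mor}, as in \cite{DG}. The class $\varepsilon(A)$ generalizes Powell's obstruction class (Remark \ref{rem:omega}). The proof of Theorem \ref{THM:higher} is a stable, quantitative form of the argument of \cite{GS,CGPS}, which combines Kuhn's reduction \cite{K95} with the extension of maps over an Eilenberg--MacLane space. The presentations used for realization come from the Artinian theorem, whose use for the first layer alone is indicated in the introduction to \cite{P}.

\bigskip
{\bf Organization of the paper:}
Section \ref{sect:prelim} fixes notation and recalls the results used. The algebra of integral structures is developed in Section \ref{sect:integral}, and Section \ref{sect:map} extracts the required structure from mapping spaces. Section \ref{sect:cells} constructs spaces with prescribed layers. The three theorems are proved in Section \ref{sect:main}, and their optimality is established in Section \ref{sect:sharp}.

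\section{Algebraic preliminaries}\label{sect:prelim}

Spaces are pointed, homology and cohomology are reduced, and coefficients are in $\F$ unless otherwise indicated.

\subsection{Functors on vector spaces}

Let $\V$ be the category of finite-dimensional $\F$-vector spaces, and $\f$ the category of functors from $\V$ to $\F$-vector spaces. All $\Ext$ groups are computed in $\f$.

For a functor $G$ from $\V$ to abelian groups, set $\Delta G(V)=\ker\{G(V\oplus\F)\rightarrow G(V)\}$ and $\ce_kG=(\Delta^kG)(0)$. Then $\ce_kG$ is the image of the idempotent
\[
\chi_k=\sum_{\sigma\subset\{1,\ldots,k\}}(-1)^{k-|\sigma|}G(\pi_\sigma)
\]
of $G(\F^k)$, where the $\pi_\sigma$ are the coordinate projections. The functors $\ce_k$ are exact, and $G(\F^v)\cong\bigoplus_{\sigma\subset\{1,\ldots,v\}}\ce_{|\sigma|}G$. The degree of $G$ is the supremum of the $k$ with $\ce_kG\neq0$; by convention, $\deg 0=-1$. The same terms are used for contravariant functors.

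For $S\in\f$ simple, $[F:S]$ is the multiplicity of the simple $\F[\mathrm{End}\,V]$-module $S(V)$ in $F(V)$, for any $V$ with $S(V)\neq0$. It is additive on exact sequences.

\begin{lem}[Pirashvili; see \cite{FLS}]\label{lem:pira}
If $\deg F\leq d$ with $d\geq1$, then $\Hom(\id^{\otimes d},F)\cong\ce_dF$ and $\Ext^*(\id^{\otimes j},F)=0$ for $j>d$.
\end{lem}

The functor $I_V:U\mapsto\F^{\Hom(U,V)}$ represents $F\mapsto F(V)^*$, hence is injective. A functor is \emph{finitely cogenerated} if it embeds in a finite sum of functors $I_V$.

\begin{thm}[\cite{PS,SS}]\label{thm:artin}
Subfunctors of finitely generated functors from $\V\op$ to abelian groups are finitely generated. Dually, the finitely cogenerated objects of $\f$ form a Serre subcategory.
\end{thm}

\subsection{The nilpotent filtration}

\begin{nota}
Write $H_V=H^*(BV_+)$ and, for $M$ in the category $\U$ of unstable modules,
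\[
M^{[s]}(V)=(T_VM)^s,\qquad lM=M^{[0]},\qquad L_sM=l(\rho_sM).
\]
Let $\eta:T_VM\rightarrow H_U\otimes T_{U\oplus V}M$ be the unit of the adjunction defining $T_U$.
\end{nota}

The following facts can be found in \cite{Sch,K95,K14}.
\begin{itemize}
\item $T_V$ is exact, commutes with colimits and tensor products, and preserves reduced modules. Moreover $lH_V=I_V$ and $\Delta^k(M^{[s]})=(\rT{}^kM)^{[s]}$.
\item $M\in\nil_s$ if and only if $M^{[t]}=0$ for all $t<s$.
\item If $R$ is reduced, its elements are detected by the units $R\rightarrow H_U\otimes(T_UR)^0$. If also $\deg lR\leq d$, then $\rT{}^dR$ is concentrated in degree zero.
\end{itemize}
Consequently $M^{[s]}$ has a finite filtration with quotients $(\rho_tM)^{[s-t]}$, $0\leq t\leq s$, whose smallest term is $L_sM$. A morphism is invertible in $\U/\nil_k$ if and only if it induces isomorphisms on $(-)^{[s]}$ for $s<k$; it then induces isomorphisms on $L_s$ for $s<k$.

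\begin{lem}\label{lem:layers}
Let $M\in\U$.
\begin{enumerate}
\item If $\deg L_tM\leq d$ for all $t<s$, where $d\geq0$, then $\deg(M^{[s]}/L_sM)<d$. If also $\deg L_sM\leq d$, then $(\rT{}^kM)^s=0$ for all $k>d$.
\item Let $y\in M^{[s]}(V)$. If $\eta(y)\in 1\otimes T_{U\oplus V}M$ for all $U$, then $y\in L_sM(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t<s$, one has $\Delta^d(\rho_tM)^{[s-t]}=(\rT{}^d\rho_tM)^{[s-t]}=0$, which gives (1).

For (2), suppose that $y\in T_V\nlp_tM$ with $t<s$. Its image in the reduced module $T_V\rho_tM$ is detected by the components of $\eta(y)$ in $H_U^{s-t}\otimes L_tM(U\oplus V)$. These vanish, so $y\in T_V\nlp_{t+1}M$. The result follows by induction on $t$.
\end{proof}

\subsection{The morphism $\delta_n$}

Let $M\in\nil_n$, so that $M^{[n]}=L_nM$. The Bockstein $\beta:M^{[n]}\rightarrow M^{[n+1]}$ takes values in $L_{n+1}M$, because it vanishes on $(T_V\rho_nM)^0$. This defines $\delta_n$. Since $T_VM$ is zero below degree $n$, adjunction gives
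\begin{equation}\label{eqn:adj}
\begin{aligned}
\Hom_\U(M,\Sigma^nH_V)&\cong\Hom_\f(M^{[n]},I_V),\\
\Hom_\U(M,\Sigma^{n+1}H_V)&\cong\Hom_\f(M^{[n+1]}/\beta M^{[n]},I_V).
\end{aligned}
\end{equation}

\begin{rem}
For $p=2$, the morphism $\delta_n$ of \cite[Section 7.4]{P} is induced by $y\mapsto Sq^{|y|+1-n}y$. It agrees with the above after applying $l$. Indeed, set $\Pi_n=H^*(S^n\cup_pe^{n+1})$, with basis $a,\beta a$. Then $\Hom_\U(M,\Pi_n\otimes H_V)\cong M^{[n+1]}(V)^*$, so by naturality it suffices to treat $\Pi_n\otimes H_V$. There $Sq^{|z|+1}(a\otimes z)=\beta a\otimes Sq_0z$, and both morphisms are the identity of $I_V$.
\end{rem}

\section{Integral structures}\label{sect:integral}

Throughout this section, $A$ is a functor from $\V$ to $p$-primary torsion abelian groups.

\subsection{Multiplication by $p$}

The first lemma expresses a classical relation in the group ring of $\Z/p$ in terms of functors.

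\begin{lem}\label{lem:p}
For $G$ a functor from $\V$ to abelian groups and $k\geq1$, multiplication by $p$ on $\ce_kG$ factors across $\ce_{k+p-1}G$.
\end{lem}

\begin{proof}
Replacing $G$ by $\Delta^{k-1}G$, one may assume that $k=1$. Define an additive map $\omega:\Z[t]/(t^p-1)\rightarrow\mathrm{End}\,G(\F)$ by $t^\lambda\mapsto G(\lambda)$, for $\lambda\in\F$. Then $\omega(t-1)=\chi_1$. Consider the composite
\[
G(\F)\rightarrow G(\F^p)\xrightarrow{\chi_p}G(\F^p)\rightarrow G(\F),
\]
where the outer maps are induced by the diagonal and by the linear form $(\lambda,1,\ldots,1)$. It equals $\omega\big((t^\lambda-1)(t-1)^{p-1}\big)$.

The elements $(t^\lambda-1)(t-1)^{p-1}$ span $I^p$, where $I$ is the augmentation ideal. As a module, $I$ is isomorphic to $\Z[\zeta]$, with $t$ acting as a primitive $p$th root of unity $\zeta$. Since $(\zeta-1)^{p-1}=(p)$ as ideals, $I^p=pI$. Hence $p\chi_1$ is an integral combination of the above composites, which differ only in their last map. It therefore factors across the image of $\chi_p$.
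\end{proof}

\begin{prop}\label{prop:torsion}
Set $F=A[p]$ and $K_j=F\cap p^jA$.
\begin{enumerate}
\item For $k\geq1$, $\dim\ce_kK_j\leq\dim\ce_{k+j(p-1)}F$.
\item If $F$ is small, then $[A/p:S]=[F:S]$ for every non-constant simple $S$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $G=A[p^{j+1}]$, so that $K_j=p^jG$. By Lemma \ref{lem:p}, $\ce_kK_j$ is a quotient of a subgroup $G'$ of $\ce_{k+j(p-1)}G$. The group $G'$ has bounded exponent, so it is a sum of cyclic groups and $\dim G'/p=\dim G'[p]$. Finally, $G'[p]\subset\ce_{k+j(p-1)}F$.

(2) Splitting off the constant part, assume that $A(0)=0$. Let $A_j$ be the image of $A[p^j]$ in $A/p$; these subfunctors exhaust $A/p$. The surjections from $A[p^j]$ to $A_j/A_{j-1}$ and to $K_{j-1}/K_j$, given by $a\mapsto a$ and $a\mapsto p^{j-1}a$, both have kernel $A[p^j]\cap(A[p^{j-1}]+pA)$. Hence
\[
A_j/A_{j-1}\cong K_{j-1}/K_j .
\]
It thus suffices to show that, for each $V$, $K_j(V)=0$ for $j\gg0$. If $F$ is polynomial, this follows from (1).

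Otherwise the growth condition holds, so $F$ takes finite-dimensional values. Then $A(V)$ is the sum of a finite group and $(\Z/p^\infty)^{a(V)}$, and $\dim K_j(V)=a(V)$ for $j\gg0$. The integer $a(V)$ is the dimension of the value at $V$ of the functor $\Hom(\Z/p^\infty,A)\otimes\mathbb Q$ to $\mathbb Q_p$-vector spaces. For such functors, Kuhn's decomposition of the standard projectives \cite[Section 2.3]{K15} gives integers $a_k\geq0$ such that
\[
a(\F^v)=\sum_ka_k\,g_k(v),
\]
where $g_k(v)$ is the number of $k$-dimensional subspaces of $\F^v$. Here $a_0=0$. For $1\leq k<v$, one has $g_k(v)\geq(p^v-1)/(p-1)$. Since $a(V)\leq\dim F(V)$, the growth condition forces all the $a_k$ to vanish.
\end{proof}

\subsection{The extension class}

\begin{defn}
Choose an embedding $A\subset J$ in a functor with divisible values. The class $\varepsilon(A)\in\Ext^2(A/p,A[p])$ is represented by the exact sequence
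\[
0\rightarrow A[p]\rightarrow J[p]\rightarrow(J/A)[p]\xrightarrow{\ p\ }A/p\rightarrow0.
\]
\end{defn}

Two choices $J,J'$ give the same class, as is seen by comparing both with $J\oplus J'$.

\begin{lem}\label{lem:nonzero}
The class $\varepsilon(\id)\in\Ext^2(\id,\id)$ is non-zero.
\end{lem}

\begin{proof}
Take $J$ injective, so that $J[p]$ is injective in $\f$. If the class vanishes, then $(J/\id)[p]\rightarrow\id$ has a section. The inverse image in $J$ of the image of this section is an extension $A'$ of $\id$ by $\id$ with $pA'=\id$. But an extension of additive functors is additive, hence annihilated by $p$.
\end{proof}

\begin{rem}\label{rem:omega}
By \cite{FLS}, $\Ext^2(\id,\id)\cong\F$, so $\varepsilon(\id)$ is a generator. For $p=2$ it is the class $e_1$ of \cite{P}. If $F=A[p]$ takes finite-dimensional values, the pullback of $\varepsilon(A)$ along $F\rightarrow A/p$ is $\varepsilon(F)=\varepsilon(\id)\circ F$. Condition (2) of Theorem \ref{THM:realize} therefore implies that this class extends along $\delta_n$. In particular it vanishes on $\ker\delta_n$, which is the equation $\omega_X=0$ of \cite[Lemma 9.8]{P}.
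\end{rem}

\begin{nota}
Let $J_V(U)=(\Z/p^\infty)^{\Hom(U,V)}$. This is an injective functor to abelian groups, with $J_V[p]=I_V$. For a finite family $\{V_i\}$, write $\bI$, $\bJ$, $\bH$ for the direct sums of the $I_{V_i}$, $J_{V_i}$, $H_{V_i}$; subscripts distinguish different families.

Given an exact sequence $0\rightarrow A\rightarrow\bJ_0\xrightarrow{f}\bJ_1$, set $Z=\bI_1/f(\bI_0)$. Define $\partial_f:A/p\rightarrow Z$ by $a\mapsto f(\tilde a)$, where $\tilde a\in\bJ_0$ satisfies $p\tilde a=a$. This is a monomorphism.
\end{nota}

\begin{lem}\label{lem:presentation}
If $A[p]$ and $A/p$ are finitely cogenerated, such an exact sequence exists. If moreover $A/p\subset F'$ and $\varepsilon(A)$ extends to $\Ext^2(F',A[p])$, then $\partial_f$ extends to a morphism $\phi:F'\rightarrow Z$.
\end{lem}

\begin{proof}
An embedding $A[p]\subset\bI_0$ extends to a morphism $A\rightarrow\bJ_0$, which is injective since $A$ is $p$-primary. The functor $(\bJ_0/A)[p]$ is an extension of $A/p$ by $\bI_0/A[p]$, so is finitely cogenerated by Theorem \ref{thm:artin}. Repeating the argument gives $\bJ_0/A\subset\bJ_1$.

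Since $\bI_0$ and $\bI_1$ are injective, $\Ext^2(-,A[p])$ is the cokernel of $\Hom(-,\bI_1)\rightarrow\Hom(-,Z)$, and $\varepsilon(A)$ is represented by $\partial_f$. So there is a morphism $F'\rightarrow Z$ whose restriction to $A/p$ differs from $\partial_f$ by a morphism factoring across $\bI_1$. This difference extends to $F'$, by the injectivity of $\bI_1$.
\end{proof}

\section{Mapping spaces}\label{sect:map}

In this section, $X$ is an arbitrary space and $M=H^*(X)$. A space is \emph{$p$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all finite $p$-groups.

\begin{thm}[Lannes \cite{La}, Morel \cite{Mor}]
There is a cofiltered diagram $\{X_\alpha\}$ of pointed $p$-finite Kan complexes under $X$ such that $\colim H^*(X_\alpha)\cong M$. The spaces $P_\alpha(V)=\map(BV,X_\alpha)$ are $p$-finite, and evaluation induces a natural isomorphism
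\[
T_VM\cong\colim_\alpha H^*(P_\alpha(V)).
\]
\end{thm}

Here $P_\alpha(V)$ is pointed by the constant map. Under this isomorphism, $\eta$ is induced by the evaluation $\mathrm{ev}:BU_+\wedge P_\alpha(U\oplus V)\rightarrow P_\alpha(V)$.

\subsection{The integral structure of a space}

\begin{prop}\label{prop:necessary}
If $M\in\nil_n$ with $n\geq1$, then $A(V)=\colim H^n(P_\alpha(V);\Z/p^\infty)$ is an integral structure on $M$, and $\varepsilon(A)$ extends to $\Ext^2(M^{[n+1]},L_nM)$.
\end{prop}

\begin{proof}
Let $C^*(V)$ be the colimit of the reduced cochain complexes of the $P_\alpha(V)$ with coefficients in $\Z/p^\infty$. Its terms are divisible. Its cohomology is $p$-primary torsion, since the integral homology groups of $P_\alpha(V)$ are finitely generated. The subcomplex $C^*[p]$ has cohomology $M^{[*]}$, which vanishes below degree $n$; hence so does $H^*(C)$. This gives an exact sequence
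\[
0\rightarrow L_nM\rightarrow A\xrightarrow{p}A\xrightarrow{\partial}M^{[n+1]},
\]
in which $\partial$ restricts to $\beta$ on $L_nM$.

Next, $\partial$ takes values in $L_{n+1}M$. Indeed, the cohomology of $BU\wedge P_\alpha(U\oplus V)$ vanishes in degrees $\leq n$ in the colimit, with coefficients in $\F$ and hence in $\Z/p^\infty$. So, for $a\in A(V)$, the class $\mathrm{ev}^*a$ is pulled back from some $a'\in A(U\oplus V)$ along the projection. Then $\eta(\partial a)=1\otimes\partial a'$, and Lemma \ref{lem:layers}(2) applies.

Finally, $A$ embeds in $J=C^n/\dd C^{n-1}$, which has divisible values, and $\dd$ embeds $J/A$ in the cocycles $\mathcal Z^{n+1}$. The map $C^n[p]\rightarrow J[p]$ is onto because $\dd C^{n-1}$ is divisible. Thus
\[
0\rightarrow A[p]\rightarrow J[p]\xrightarrow{\dd}\mathcal Z^{n+1}[p]\rightarrow M^{[n+1]}\rightarrow0
\]
is exact. The sequence defining $\varepsilon(A)$ maps to this one, by the identity on the first two terms and by $\partial$ on the last.
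\end{proof}

\subsection{The stable model}

Define a functor from $\V\op$ to spectra by
\[
E(V)=\holim_{\alpha,k}\ \Sigma^\infty P_\alpha(V)\wedge S/p^k .
\]
The terms are connective with finite homotopy groups, so the higher derived limits vanish. Hence $E(V)$ is connective and its homotopy groups are pro-$p$ groups. In each degree, the mod $p$ homology of connective spectra is computed by smashing with a fixed finite skeleton of $H\F$, so it commutes with this limit. It follows that the natural $\A$-linear map $T_VM\rightarrow H^*(E(V))$ identifies $H_*(E(V))$ with the dual of $T_VM$.

Regard $V^*$ as a set pointed by $0$, and let $E_k$ be the spectrum of natural maps from $V\mapsto\Sigma^\infty(V^*)^{\wedge k}$ to $E$. By the Yoneda lemma and the stable splitting of $\Hom(V,\F^k)=(V^*)^k$, this is the retract of $E(\F^k)$ corresponding to $\chi_k$. Thus
\[
H_*(E_k)=(\rT{}^kM)^* ,
\]
the graded dual. A $p$-divisible subgroup of an abelian pro-$p$ group is zero. So Lemma \ref{lem:layers}(1) and the Hurewicz theorem give, for $k\geq 1$:
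\begin{equation}\label{eqn:conn}
\text{if $\deg L_t<k$ for all $t\leq s$, then $E_k$ is $s$-connected.}
\end{equation}

\begin{nota}
Use the simplicial models $S^r=\Delta^r/\partial\Delta^r$ and $K(W,r)=W\otimes\widetilde\Z[S^r]$, and set
\[
\Theta(d,r,m)=\Sigma^{-dr}\Sigma^\infty\,\sk_{dr+m}\big(K(\F,r)^{\wedge d}\big).
\]
\end{nota}

\begin{prop}\label{prop:extend}
Let $d,r,m\geq1$ and $j\geq0$. Suppose that $\deg L_s\leq d$ for $s\leq j$ and that $\deg L_{j+i}\leq d+i/r$ for $0<i<m$. Then every map $S^j\rightarrow E_d$ extends over $\Sigma^j\Theta(d,r,m)$.
\end{prop}

\begin{proof}
Set $\mathbf K(V)=K(V^*,r)^{\wedge d}$. Away from the base point, a simplex of $\mathbf K(V)$ is a finite set of non-base simplices of a wedge of $d$ copies of $S^r$, meeting each copy, and labelled by non-zero elements of $V^*$. Neither simplicial operators nor linear maps increase the cardinality $k$ of this set. So $k$ defines a natural filtration of $\mathbf K$.

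The first non-trivial stage is $(S^r)^{\wedge d}\wedge(V^*)^{\wedge d}$, for $k=d$. The $k$th quotient is $C_k\wedge_{\mathfrak S_k}(V^*)^{\wedge k}$. Here $C_k$ is obtained from $(\bigvee_dS^r)^{\wedge k}$ by collapsing the tuples that have a repeated entry or miss a sphere. It has dimension at most $kr$, and $\mathfrak S_k$ acts freely away from the base point. Therefore $\sk_{dr+m}\mathbf K$ is obtained from the first stage by attaching cells with quotients
\[
S^t\wedge(V^*)^{\wedge k},\qquad k>d,\quad t\leq\min\{kr,\ dr+m\}.
\]

A map $S^j\rightarrow E_d$ is the same as a natural map $\Sigma^j\Sigma^\infty(V^*)^{\wedge d}\rightarrow E(V)$. The obstructions to extending it over $\Sigma^{j-dr}\Sigma^\infty\sk_{dr+m}\mathbf K$ lie in the groups $\pi_{j+i}E_k$, where $i=t-1-dr$. Since $i<m$ and $d+i/r<k$, these groups vanish by \eqref{eqn:conn}.

Evaluate an extension at $V=\F^d$. Restrict it along the map $K(\F,r)^{\wedge d}\rightarrow\mathbf K(\F^d)$ given by the $d$ coordinate forms, and compose with the retraction $E(\F^d)\rightarrow E_d$. On the bottom sphere, this recovers the original map.
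\end{proof}

\section{Cellular models}\label{sect:cells}

Let $\B$ be the $\infty$-category of the spaces $BV$ and unpointed maps. Its homotopy category is $\V$, and $V\mapsto BV$ defines a section $\V\rightarrow\B$. The representable presheaves are
\[
h_V(U)=\map(BU,BV)\simeq\Hom(U,V)\times BV.
\]
A presheaf of pointed spaces on $\B$ is called \emph{cellular} if it is built from a point by attaching finitely many cones on presheaves $K\wedge h_{V+}$. Here $K$ is a sphere or a Moore space $M(\Z_p,n)$, with $n\geq 2$ and $\Z_p$ the $p$-adic integers. By the Yoneda lemma, maps $K\wedge h_{V+}\rightarrow Y$ correspond to maps $K\rightarrow Y(V)$.

\begin{lem}\label{lem:cellular}
If $Y$ is cellular, then $H^*(Y(0))$ is of finite type, and the evaluation $BU_+\wedge Y(U)\rightarrow Y(0)$ induces a natural isomorphism $T_UH^*(Y(0))\cong H^*(Y(U))$.
\end{lem}

\begin{proof}
For $K\wedge h_{V+}$, this is the calculation of $T_UH_V$. The general case follows from the exactness of $T_U$ and the five lemma.
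\end{proof}

\begin{prop}\label{prop:range}
Let $Q$ be a functor from $\V\op$ to simply connected pointed spaces, such that each functor $H_s(Q;\Z)$ is finitely generated. For every $q$, there is a space $X$ with $L_s=H^*(X)^{[s]}\cong H^s(Q)$ for $s\leq q$, compatibly with Steenrod operations.
\end{prop}

\begin{proof}
Pull $Q$ back along $\B\rightarrow\V$. Starting from $Y_1=*$, construct cellular presheaves $Y_k$ with simply connected values and objectwise $k$-connected maps $Y_k\rightarrow Q$, using spheres $K$ only. The functor $\pi_{k+1}(Q,Y_k)\cong H_{k+1}(Q,Y_k;\Z)$ is finitely generated, by Theorem \ref{thm:artin}. Attaching one cell for each generator gives $Y_{k+1}$.

Take $X=Y_{q+1}(0)$. Lemma \ref{lem:cellular} identifies $H^*(X)^{[s]}$ for $s\leq q$. The evaluation $BU_+\wedge Q(U\oplus V)\rightarrow Q(V)$ factors across the projection to $Q(U\oplus V)$. Hence $L_s=H^*(X)^{[s]}$ in this range, by Lemma \ref{lem:layers}(2).
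\end{proof}

\begin{prop}\label{prop:twostage}
Let $n\geq2$ and let $0\rightarrow A\rightarrow\bJ_0\xrightarrow{f}\bJ_1$ be exact. Let $R$ be the kernel of the morphism $\bH_0\rightarrow\bH_1$ that induces $f:\bI_0\rightarrow\bI_1$. There is a cellular presheaf $Y$ with $(n-1)$-connected values such that $N=H^*(Y(0))$ has the following properties.
\begin{enumerate}
\item There is a surjection $N\rightarrow\Sigma^nR$ with kernel in $\nil_{n+1}$. It induces $N^{[n]}\cong A[p]$ and a split exact sequence $0\rightarrow Z\rightarrow N^{[n+1]}\rightarrow R^{[1]}\rightarrow0$.
\item The Bockstein $N^{[n]}\rightarrow N^{[n+1]}$ is the composite $A[p]\rightarrow A/p\xrightarrow{\partial_f}Z$.
\item A class in $H_{n+1}(Y(V))$ is spherical if and only if it vanishes on $\partial_f(A/p)(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i=0,1$, let $W_i'$ be the wedge of the functors $M(\Z_p,n)\wedge\Hom(-,V)_+$ on $\V\op$, indexed by the summands $J_V$ of $\bJ_i$. Then $\pi_nW_i'$ is the Pontryagin dual $\bJ_i^\vee$. Any homomorphism $\Z_p\rightarrow\pi_nW_0'(V)$ is induced by a map from the Moore space, so $f^\vee$ is realized by a map $W_1'\rightarrow W_0'$. Let $Y'$ be its cofibre.

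Left Kan extension along $\V\rightarrow\B$ replaces $\Hom(-,V)$ by $h_V$. It gives a cofibre sequence $W_1\rightarrow W_0\rightarrow Y$ of cellular presheaves, whose restriction to $\V$ receives a map from $W_1'\rightarrow W_0'\rightarrow Y'$. The maps $W_i'\rightarrow W_i$ are isomorphisms on $\pi_n$.

Since $H^*(W_i(0))=\Sigma^n\bH_i$, the long exact sequence in cohomology gives the surjection and the exact sequence of (1). The restriction $H^{n+1}(Y)\rightarrow H^{n+1}(Y')\cong Z$ splits the latter.

One has $H_n(Y;\Z)=\mathrm{coker}\,f^\vee=A^\vee$. Consider the integral Bockstein
\[
b:H_{n+1}(Y)\rightarrow H_n(Y;\Z)[p]=(A/p)^*.
\]
Let $y\in H_{n+1}(Y)$ have boundary $z\in H_n(W_1)$, and lift $z$ to $\tilde z\in\bJ_1^\vee$. Then $f^\vee\tilde z=pw$ for a unique $w\in\bJ_0^\vee$, and $b(y)$ is the class of $w$, up to a universal sign. For $a=p\tilde a\in A$, one has $\langle w,a\rangle=\langle z,f\tilde a\rangle$. So $b$ is dual to $\partial_f:A/p\rightarrow Z\subset N^{[n+1]}$, once the sign of this inclusion is suitably chosen. This gives (2).

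Finally, $\ker b$ is the image of $H_{n+1}(Y;\Z)$. As $Y(V)$ is $(n-1)$-connected and $n\geq2$, the Hurewicz map to this group is onto, which gives (3).
\end{proof}

\section{The main results}\label{sect:main}

\subsection{Comparing the first two layers}

\begin{proof}[Proof of Theorem \ref{THM:compare}, parts (1) and (2)]
Let $A$ be the integral structure of Proposition \ref{prop:necessary}. Then $L_n=A[p]$, $\ker\delta_n=A[p]\cap pA$, and $A/p\subset L_{n+1}$. Both statements now follow from Proposition \ref{prop:torsion}.
\end{proof}

\subsection{The case $n=1$}

The argument is a natural form of Kraines' relation \cite{Kr} between Massey powers and the Bockstein.

\begin{proof}[Proof of Theorem \ref{THM:compare}(3)]
Write $M=H^*(X)$. Since $M^{[0]}=0$, for given $\alpha$ and $V$ some transition map $P_{\alpha'}(V)\rightarrow P_\alpha(V)$ takes values in the base point component. So $T_VM$ can be computed from these components.

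Let $C^*(V)$ be the colimit of the inhomogeneous cochain algebras of the groups $\pi_1P_\alpha(V)$, with coefficients in $\F$. The $1$-cocycles form the functor $L_1$. By Hopf's theorem, $H^2(C)$ embeds in $M^{[2]}$, compatibly with the Bockstein.

By Lemma \ref{lem:pira}, there is a non-zero morphism $a_1:\id^{\otimes d}\rightarrow L_1\subset C^1$. Suppose that $a_i:\id^{\otimes id}\rightarrow C^1$ has been defined for $i<k$, with $\dd a_i=-c_i$, where
\[
c_i=\sum_{0<j<i}a_j\cup a_{i-j}\ :\ \id^{\otimes id}\rightarrow C^2 .
\]
Then $c_k$ takes values in the cocycles, by associativity. If the induced morphism $[c_k]:\id^{\otimes kd}\rightarrow M^{[2]}$ is zero, then $-c_k$ lifts along $\dd:C^1\rightarrow\dd C^1$ to a morphism $a_k$, because $\Ext^1(\id^{\otimes kd},L_1)=0$.

Suppose that $[c_k]=0$ for all $2\leq k\leq p$, and let $u\in V^{\otimes d}$. For suitable $\alpha$, the equations $\dd a_k=-c_k$ say that
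\[
g\longmapsto1+\sum_{k=1}^pa_k(u^{\otimes k})(g)\,t^k
\]
is a homomorphism from $\pi_1P_\alpha(V)$ to the multiplicative group $\Gamma=1+t\F[t]/(t^{p+1})$. In this abelian group, $(1+\lambda t+\cdots)^p=1+\lambda t^p$. The isomorphism $\Gamma^p\cong p\Z/p^2$, $1+\lambda t^p\mapsto p\lambda$, extends to a homomorphism $\Gamma\rightarrow\Z/p^2$, since $\Gamma$ has exponent $p^2$. This homomorphism lifts the coefficient of $t$, so $\beta a_1(u)=0$.

Thus $a_1$ takes values in $\ker\delta_1$, which has degree less than $d$ by part (1). This contradicts Lemma \ref{lem:pira}. Hence $[c_k]\neq0$ for some $2\leq k\leq p$. By Lemmas \ref{lem:layers}(1) and \ref{lem:pira}, $[c_k]$ takes values in $L_2$, and $\deg L_2\geq kd$.
\end{proof}

For $p=2$, the non-zero morphism is the cup product $a_1\cup a_1$. As $a_1$ can be chosen with values in any subfunctor of $L_1$ of degree $d$, this recovers the statement on cup products in \cite[Theorem 9.16]{P}.

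\subsection{Realization}

\begin{proof}[Proof of Theorem \ref{THM:realize}]
Condition (2) depends only on the isomorphism class of $M$ in $\U/\nil_{n+2}$, so $(1)\Rightarrow(2)$ is Proposition \ref{prop:necessary}.

Assume (2), and write $F=L_nM$ and $F'=M^{[n+1]}$. By \eqref{eqn:adj}, the reduced module $\rho_nM$ embeds in some $\bH$. Hence $F'/L_{n+1}M=(\rho_nM)^{[1]}$ embeds in $\bH^{[1]}$, which is a finite sum of functors $I_V$. So $F'$ is finitely cogenerated; Theorem \ref{thm:artin} will be used below without further comment.

Choose $f$ and $\phi:F'\rightarrow Z$ as in Lemma \ref{lem:presentation}. Let $Y$, $N$, $R$ be given by Proposition \ref{prop:twostage}, and fix a splitting $N^{[n+1]}=Z\oplus R^{[1]}$.

\smallskip
\emph{Step 1: a morphism to $N$.}
By \eqref{eqn:adj}, the inclusion $F\subset\bI_0$ corresponds to a morphism $M\rightarrow\Sigma^n\bH_0$ whose composite to $\Sigma^n\bH_1$ is zero. This gives $g:M\rightarrow\Sigma^nR$. Since $R$ is reduced, $g^{[n+1]}$ vanishes on $L_{n+1}M$, hence on $A/p$. The morphism
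\[
\psi=(\phi,g^{[n+1]}):F'\rightarrow N^{[n+1]}
\]
therefore restricts to $\partial_f$ on $A/p$. In particular, it is compatible with the Bocksteins, by Proposition \ref{prop:twostage}(2).

Form the pullback $\widetilde N=M\times_{\Sigma^nR}N$, which lies in $\nil_n$ and satisfies $\widetilde N^{[n]}=F$. The graph of $\psi$ is a subfunctor of $\widetilde N^{[n+1]}$ that contains the image of $\beta$ and has quotient $Z$. By \eqref{eqn:adj}, an embedding $Z\subset\bI_2$ defines a morphism $\widetilde N\rightarrow\Sigma^{n+1}\bH_2$. Its kernel $M'$ has $M'^{[n]}=F$, and $M'^{[n+1]}$ is the graph of $\psi$. So $M'\rightarrow M$ is invertible in $\U/\nil_{n+2}$. Replacing $M$ by $M'$, one obtains a morphism $M\rightarrow N$ that induces the identity of $F$ and $\psi$.

\smallskip
\emph{Step 2: removing the kernel.}
Choose an embedding $F'/(A/p)\subset\bI_3$. As $\beta F\subset A/p$, it defines a morphism $M\rightarrow\Sigma^{n+1}\bH_3$. Let $Y_1$ be the wedge of $Y$ with the presheaves $S^{n+1}\wedge h_{V+}$ indexed by the summands of $\bI_3$. Then
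\[
M\rightarrow N_1:=H^*(Y_1(0))=N\oplus\Sigma^{n+1}\bH_3
\]
induces an isomorphism on $(-)^{[n]}$. It induces a monomorphism $F'\subset N_1^{[n+1]}$, because $\partial_f$ is injective. The image of $F'$ contains $\partial_f(A/p)\oplus0$.

\smallskip
\emph{Step 3: removing the cokernel.}
Choose an embedding $N_1^{[n+1]}/F'\subset\bI_4=\bigoplus_iI_{V_i}$. Its components are classes in the groups $H_{n+1}(Y_1(V_i))$ that vanish on $\partial_f(A/p)$. By Proposition \ref{prop:twostage}(3), they are spherical. So they define a map $\bigvee_iS^{n+1}\wedge h_{V_i+}\rightarrow Y_1$. Let $X$ be the value at $0$ of its cofibre; it is $(n-1)$-connected, with cohomology of finite type. There is an exact sequence
\[
\Sigma^{n+2}\bH_4\rightarrow H^*(X)\rightarrow N_1\rightarrow\Sigma^{n+1}\bH_4 .
\]
Let $N_2$ be the kernel of the last morphism. Then $H^*(X)\rightarrow N_2$ is invertible in $\U/\nil_{n+2}$. By \eqref{eqn:adj}, $M\rightarrow N_1$ takes values in $N_2$. By construction, $M\rightarrow N_2$ induces isomorphisms on $(-)^{[n]}$ and $(-)^{[n+1]}$. Hence $M\cong H^*(X)$ in $\U/\nil_{n+2}$.
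\end{proof}

\begin{cor}\label{cor:pairs}
Let $n\geq2$, and let $\delta:F\rightarrow F'$ be a morphism between finitely cogenerated functors. Then $\delta$ is isomorphic to $\delta_n$ for a space with cohomology in $\nil_n$ if and only if the following holds: $\delta$ factors as $F=A[p]\rightarrow A/p\hookrightarrow F'$ for some $p$-primary torsion functor $A$, and $\varepsilon(A)$ extends to $\Ext^2(F',F)$.

If $\delta$ is injective, the condition is that $\varepsilon(F)$ lies in the image of $\delta^*:\Ext^2(F',F)\rightarrow\Ext^2(F,F)$.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{prop:necessary}, by restricting to $L_{n+1}$.

Conversely, applying the right adjoint of $l$ to $\delta$ gives a morphism $R\rightarrow R'$ of reduced modules that induces $\delta$ (see \cite{Sch}). Let $M$ be the pushout of
\[
\Pi_n\otimes R\leftarrow\Sigma^{n+1}R\rightarrow\Sigma^{n+1}R'.
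\]
Then $M\in\nil_n$, its morphism $\delta_n$ is $\delta$, and $M^{[n+1]}=F'\oplus R^{[1]}$. So Theorem \ref{THM:realize} applies.

If $\delta$ is injective, then $A[p]\cap pA=0$, which forces $pA=0$ and $A=F$.
\end{proof}

\begin{exam}
By \cite{FLS}, $\Ext^i(\Sym^{p^h},\id)=0$ for $i<2p^h-2$. Together with Lemma \ref{lem:nonzero}, this shows that the iterated Frobenius $\id\hookrightarrow\Sym^{p^h}$ does not occur as $\delta_n$ if $p^h>2$. On the other hand, for $p=2$ and $n\geq2$, the Frobenius $\id\hookrightarrow\Sym^2$ does occur, since $e_1$ extends to $\Sym^2$ \cite[Section 2.3]{P}.
\end{exam}

\subsection{The higher layers}

\begin{proof}[Proof of Theorem \ref{THM:higher}]
Write $M=H^*(X)$ and $D=\rT{}^dM$. Recall that $H_*(E_d)$ is dual to $D$, and that $D\rightarrow H^*(E_d)$ is $\A$-linear.

\smallskip
\emph{Part (2).}
By Lemma \ref{lem:layers}(1), $D^n=\ce_dL_n$. By \eqref{eqn:conn}, $E_d$ is $(n-1)$-connected, so every linear form $\xi$ on $D^n$ is spherical. Proposition \ref{prop:extend} then provides an $\A$-linear map $D\rightarrow\Sigma^nH^*(\Theta(d,r,m))$ that sends $x\in D^n$ to $\xi(x)$ times the fundamental class.

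Suppose that $\sum\theta_ix_i=0$, with $\theta_i\in\A^m$ and the $x_i\in D^n$ linearly independent. Taking $\xi$ dual to $x_i$ shows that $\theta_i$ annihilates the fundamental class of $\Theta(d,r,m)$. Restriction to a skeleton is injective on cohomology up to the dimension of the skeleton, so $\theta_i\in\mathscr J_{d,r}$.

\smallskip
\emph{Part (1): freeness.}
Fix $r>q$ and write $\Theta_m=\Theta(1,r,m)$ for $1\leq m\leq q$. This spectrum agrees with $H\F$ in a range:
\begin{itemize}
\item $\pi_0\Theta_m=\F$, and $\pi_i\Theta_m=0$ for $0<i<m$;
\item the action on the fundamental class, $\A^i\rightarrow H^i(\Theta_m)$, is bijective for $i<m$ and injective for $i=m$.
\end{itemize}
The map $K(\F,r)\wedge(S^r)^{\wedge(d-1)}\rightarrow K(\F,r)^{\wedge d}$ induces $\Theta_m\rightarrow\Theta(d,r,m)$. By Proposition \ref{prop:extend}, every class in $\pi_jE_d$ with $j<q$ therefore extends over $\Sigma^j\Theta_{q-j}$. In particular, these homotopy groups are $\F$-vector spaces.

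Choosing bases gives a map from a wedge of spectra $\Sigma^j\Theta_{q-j}$ to $E_d$. It is an isomorphism on homotopy below degree $q$, hence on homology below degree $q$. Let $\overline\A$ be the augmentation ideal. Below degree $q$, the homology classes of the wedge annihilated by $\overline\A$ are spanned by the bottom cells. It follows that, for $j<q$, every linear form on $(D/\overline\A D)^j$ is spherical.

Lift a homogeneous basis of $D/\overline\A D$ to $D$; these lifts generate $D$. Suppose that $\sum\theta_ix_i=0$ is a relation of degree at most $q$ between distinct generators, with all $\theta_i\neq0$. Then the $\theta_i$ have positive degree. Let $x_1$ have maximal degree $j$ among the $x_i$, so that $j<q$. The linear form dual to $x_1$ extends to a map $\Sigma^j\Theta_{q-j}\rightarrow E_d$. In cohomology, this sends $x_1$ to the fundamental class and the other $x_i$ to zero. Hence $\theta_1=0$, a contradiction. So $D$ is free through degree $q$.

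\smallskip
\emph{Part (1): multiplicities.}
Let $G(V)\subset T_VM$ be the submodule generated by the elements of degree less than $q$, and put $G_0=G/\overline\A G$. Each functor $G^t$ has degree at most $d$, by Lemma \ref{lem:layers}(1). Filtering by powers of $\overline\A$ gives a natural surjection
\[
\mathrm{gr}\,\A\otimes G_0\rightarrow\mathrm{gr}\,G.
\]
By freeness, it becomes an isomorphism through degree $q$ after applying $\ce_d$. So, in this range, its kernel has polynomial degree less than $d$. For $S$ simple of degree $d$ and $t\leq q$, this gives
\[
[G^t:S]=\sum_i\dim\A^i\cdot[G_0^{t-i}:S].
\]
For $p=2$, the dual of $\A$ is a polynomial algebra with a generator of degree one, so $\dim\A^i$ is non-decreasing in $i$. Using Lemma \ref{lem:layers}(1) for the outer equalities, one obtains, for $s<q$,
\[
[L_s:S]=[G^s:S]\leq[G^{s+1}:S]\leq[M^{[s+1]}:S]=[L_{s+1}:S].\qedhere
\]
\end{proof}

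\begin{cor}
Let $p=2$. If $L_0,\ldots,L_s$ are polynomial and not all constant, then $\deg L_{s+1}\geq\deg L_t$ for all $t\leq s$.
\end{cor}

\begin{proof}
Apply Theorem \ref{THM:higher}(1) with $q=s+1$ and $d$ the largest of these degrees.
\end{proof}

\section{Optimality}\label{sect:sharp}

\begin{exam}[Multiplicities]
For $n\geq2$ and finite functors $F,F''$, Corollary \ref{cor:pairs} realizes the inclusion $F\rightarrow F\oplus F''$ as $\delta_n$. So, when the two layers are finite, Theorem \ref{THM:compare}(2) is the only restriction on their non-constant composition factors.

For $X=\Sigma^nB\mathfrak S_p$, the layer $L_n(V)$ consists of the functions on the set of lines in $V^*$. It has dimension exactly $(p^v-1)/(p-1)$ for $V=\F^v$, whereas $L_{n+1}=0$. So the growth threshold is sharp.
\end{exam}

\begin{exam}[The kernel of $\delta_n$]
Let $d\geq p$, and let $G(V)=I/I^{d+1}$, where $I$ is the augmentation ideal of $\Z[V^*]$. This functor takes values in finite $p$-groups and has degree at most $d$.

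Sending each basis vector $e_i$ to $\zeta$ defines a ring map $\Z[\F^k]\rightarrow\Z[\zeta]$. It sends $\prod_i([e_i]-1)$, which represents an element of $\ce_kG$, to $(\zeta-1)^k$. Hence $\ce_dG\neq0$ and $p\,\ce_{d-p+1}G\neq0$.

Put $A=G^\vee$. For $n\geq2$, Corollary \ref{cor:pairs} realizes $A[p]\rightarrow A/p$ as $\delta_n$. Its source is dual to $G/p$, so has degree $d$. Its kernel is dual to $pG/p^2G$, so has degree exactly $d-p+1$.
\end{exam}

\begin{exam}[The case $n=1$]
Let $F$ be a finite functor of degree $d>0$, and set $G(V)=F(V)^*$. The group $\pi_1(S^1\wedge h_V(U)_+)$ is free on $\Hom(U,V)$. Choose a finite wedge of presheaves $S^1\wedge h_{V_i+}$ whose fundamental group surjects onto $G$. The commutators of generators are all induced from universal ones, defined on the spaces $V_i\oplus V_j$. The remaining relations are finitely generated, by Theorem \ref{thm:artin}. So there is a cellular presheaf $Y$ with $\pi_1Y=G$.

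Finitely many further cells kill the spherical classes in $H_2(Y)$. By Hopf's theorem, the resulting presheaf has $H^2=H^2(BG)$, which has degree $2d$. Its value at $0$ is a space with $L_1=F$ and $\deg L_2\leq 2d$. So the bound $2d$ is attained at every prime.
\end{exam}

\begin{exam}[The higher layers]
For $n\geq\max\{2,dr\}$, take
\[
Q(V)=\Sigma^{n-dr}K(V^*,r)^{\wedge d}.
\]
The $k$th cross-effect of $H^s(K(V^*,r))$ is $H^s(K(\F,r)^{\wedge k})$, so this functor has degree at most $s/r$. Hence $H^{n+i}(Q)$ has degree at most $d+i/r$. The integral homology functors of $Q$ are polynomial with finite values, so are finitely generated.

For any $m$, Proposition \ref{prop:range} now gives a space that satisfies the hypotheses of Theorem \ref{THM:higher}(2), with $L_n=\id^{\otimes d}$. Every class of $L_n$ is a sum of pullbacks of the fundamental class of $K(\F,r)^{\wedge d}$, so is annihilated by $\mathscr J^m_{d,r}$. The inclusion in Theorem \ref{THM:higher}(2) is thus an equality for this space.

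For $p=2$ and $d=r=1$, the same construction gives $L_{n-1+k}=\Sym^k$ in any prescribed range. Evaluation on $\F^2$ shows that $[\Sym^3:\Lambda^2]=2$ and $[\Sym^4:\Lambda^2]=1$. So the comparison of all composition factors in Theorem \ref{THM:compare}(2) does not extend to arbitrary consecutive layers.
\end{exam}

\begin{thebibliography}{CGPS16}

\bibitem[CGPS16]{CGPS}
Nguyen The Cuong, G.~Gaudens, G.~Powell and L.~Schwartz, \emph{On non-realization results and conjectures of N.~Kuhn}, Fund. Math. \textbf{234} (2016); arXiv:1402.2617.

\bibitem[DG03]{DG}
F.-X.~Dehon and G.~Gaudens, \emph{Espaces profinis et probl\`emes de r\'ealisabilit\'e}, Algebr. Geom. Topol. \textbf{3} (2003), 399--433.

\bibitem[FLS94]{FLS}
V.~Franjou, J.~Lannes and L.~Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. \textbf{115} (1994), 513--538.

\bibitem[Gau07]{G}
G.~Gaudens, \emph{Bocksteins and the nilpotent filtration on the cohomology of spaces}, Geom. Topol. Monogr. \textbf{11} (2007), 59--79.

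\bibitem[GS13]{GS}
G.~Gaudens and L.~Schwartz, \emph{Applications depuis $K(\Z/p,2)$ et une conjecture de N.~Kuhn}, Ann. Inst. Fourier \textbf{63} (2013), 763--772.

\bibitem[Kra66]{Kr}
D.~Kraines, \emph{Massey higher products}, Trans. Amer. Math. Soc. \textbf{124} (1966), 431--449.

\bibitem[Kuh95]{K95}
N.~J.~Kuhn, \emph{On topologically realizing modules over the Steenrod algebra}, Ann. of Math. (2) \textbf{141} (1995), 321--347.

\bibitem[Kuh14]{K14}
N.~J.~Kuhn, \emph{The Krull filtration of the category of unstable modules over the Steenrod algebra}, Math. Z. \textbf{277} (2014), 917--936.

\bibitem[Kuh15]{K15}
N.~J.~Kuhn, \emph{Generic representation theory of finite fields in nondescribing characteristic}, Adv. Math. \textbf{272} (2015), 598--610; arXiv:1405.0318.

\bibitem[Lan92]{La}
J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 135--244.

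\bibitem[Mor96]{Mor}
F.~Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France \textbf{124} (1996), 347--373.

\bibitem[Pow15]{P}
G.~Powell, \emph{Essential extensions, the nilpotent filtration and the Arone-Goodwillie tower}, arXiv:1505.02432 (2015).

\bibitem[PS17]{PS}
A.~Putman and S.~V Sam, \emph{Representation stability and finite linear groups}, Duke Math. J. \textbf{166} (2017), 2521--2598.

\bibitem[Sch94]{Sch}
L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, Chicago Lectures in Mathematics, University of Chicago Press, 1994.

\bibitem[SS17]{SS}
S.~V Sam and A.~Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. \textbf{30} (2017), 159--203.

\end{thebibliography}

\end{document}
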